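\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6in,8.5in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}

\title{Reducible surgeries on positive braids and $L$-space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Cabling Conjecture for closures of positive braids, and hence for all braid positive $L$-space knots. Any remaining counterexample among $L$-space knots has tunnel number two or three and an Alexander polynomial of an explicit form. We also show that every reducible surgery on a knot in $S^3$ is homology cobordant to the cabling surgery on a cable knot, and has that surgery's lens space as a summand.
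\end{abstract}

\section{Introduction}

Write $S^3_r(K)$ for the manifold obtained by $r$-surgery on a nontrivial knot $K\subset S^3$. We call $r$ a \emph{reducing slope} if some sphere in $S^3_r(K)$ bounds no ball. All known reducing slopes come from cables. Let $C_{p,q}$ be the cable of a knot $C$ that winds $p\geq2$ times longitudinally and $q$ times meridionally, and let $U$ be the unknot. Then
\begin{equation}\label{eq:cable}
S^3_{pq}(C_{p,q})\cong S^3_{p/q}(U)\,\#\,S^3_{q/p}(C).
\end{equation}
We allow $C=U$, which gives the torus knot $T_{p,q}$.

\begin{conjecture}[Cabling Conjecture, Gonz\'alez-Acu\~na--Short \cite{GS}]
Every reducible surgery on a nontrivial knot in $S^3$ is of the form \eqref{eq:cable}.
\end{conjecture}

Only hyperbolic knots remain to be considered \cite{Mo,Sch}. A reducing slope is a nonzero integer $n$ \cite{Ga3,GL1}, and the surgered manifold has a lens space summand \cite{GL2}. For a hyperbolic knot of genus $g$, Matignon and Sayari \cite{MS} proved that
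\begin{equation}\label{eq:MS}
|n|\leq 2g-1,
\end{equation}
and Greene \cite{Gr} proved that $S^3_n(K)$ is not a connected sum of lens spaces.

For two classes of hyperbolic knots, the extreme slope $2g-1$ is the only candidate left. Hom, Lidman and Zufelt \cite{HLZ} proved this for \emph{$L$-space knots}, the knots with a positive surgery to a Heegaard Floer $L$-space. Lidman and Sivek \cite{LS} proved it for positive knots, and excluded that slope in genus two. Zufelt \cite{Zu} showed that surgery on a positive braid closure has at most two summands. For $L$-space knots, Bodish and DeYeso \cite{BD} showed that a reducing slope factors as $pq$ with $p,q>1$ the orders of the first homology of two summands. They bounded the knot Floer thickness in terms of $p$ and $q$, and determined the Alexander polynomial when $|p-q|=2$.

The purpose of this paper is to study the slope $2g-1$. For positive braids we eliminate it.

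\begin{theorem}\label{thm:braids}
Every knot that is the closure of a positive braid satisfies the Cabling Conjecture.
\end{theorem}

All but one of the $L$-space knots in the SnapPy census are closures of positive braids \cite{BK}. For the other $L$-space knots we prove the following.

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic $L$-space knot of genus $g$ with a reducing slope $n$. Then $K$ is not the closure of a positive braid, and $n=2g-1=pq$ for coprime integers $3\leq p<q$ such that:
\begin{enumerate}[(1)]
\item $S^3_n(K)\cong S^3_{p/q}(U)\#R$, where $R$ has Heegaard genus two or three;
\item $K$ has tunnel number two or three;
\item there is a symmetric Laurent polynomial $D$, whose top exponent $h$ satisfies $2ph\leq p+q-4$, with
\[
\Delta_K(t)=\Delta_{T_{p,q}}(t)\,D(t^p)+t^g-t^{g-1}-t^{1-g}+t^{-g}.
\]
\end{enumerate}
The factorization of $n$ and parts (1) and (2) hold for every hyperbolic fibered knot with reducing slope $2g-1$.
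\end{theorem}

The \emph{formal semigroup} $\cS_K\subset\Z_{\geq0}$ of an $L$-space knot is defined by $\sum_{s\in\cS_K}t^s=t^{g}\Delta_K(t)/(1-t)$; see \cite{Wa}.

\begin{corollary}\label{cor:main}
The Cabling Conjecture holds for
\begin{enumerate}[(1)]
\item $L$-space knots and fibered positive knots of tunnel number at least four;
\item $L$-space knots for which $\cS_K$ contains twice its least positive element, and in particular those for which $\cS_K$ is closed under addition.
\end{enumerate}
\end{corollary}

These results fall short of the Cabling Conjecture for all $L$-space knots. We have not been able to exclude a knot satisfying every conclusion of Theorem \ref{thm:main}.

Our first step applies to all knots. Bodish and DeYeso \cite{BD} identified the lens space summand in the case of slice knots.

\begin{theorem}\label{thm:all}
Let $n>0$ be a reducing slope for a nontrivial knot $K$. Then there are coprime integers $p\geq2$ and $q\geq1$ and a knot $C\subset S^3$ such that $n=pq$,
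\[
S^3_n(K)\cong S^3_{p/q}(U)\,\#\,R,
\]
and there is an integral homology cobordism from $R$ to $S^3_{q/p}(C)$ with one $1$-handle and one $2$-handle.
\end{theorem}

Section \ref{sec:prelim} derives Theorem \ref{thm:all} from a count of edges due to Zufelt. Section \ref{sec:lspace} analyzes the case of equality in \eqref{eq:MS} for fibered knots. Section \ref{sec:braids}, which is independent of the other two, proves Theorem \ref{thm:braids} by bounding the fractional Dehn twist coefficient of the monodromy.

\section{Preliminaries on reducing spheres}\label{sec:prelim}

Let $K$ be hyperbolic, with exterior $X$ and reducing slope $n>0$. Put $Y=S^3_n(K)$, and let $K'$ be the core of the surgery solid torus. Choose an essential sphere $S\subset Y$ minimizing $m=|S\cap K'|$. Then $S$ separates $Y$, and $P=S\cap X$ is incompressible and boundary-incompressible. Since $X$ is hyperbolic, $m\geq4$.

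The sphere meets the surgery solid torus in meridian disks $u_1,\dots,u_m$, called \emph{vertices}, which we number cyclically along $K'$. Their signs, as points of $S\cap K'$, alternate. Let $H_i$ be the part of the solid torus between $u_i$ and $u_{i+1}$.

Greene's theorem and geometrization give the following fact.
\begin{equation}\label{eq:greene}
\text{If $Y=L\#R$ with $L$ a lens space and $R\neq S^3$, then $\pi_1(R)$ is not cyclic.}
\end{equation}

\subsection{Scharlemann disks}

A \emph{Scharlemann disk} on $H_i$ of length $\ell\geq2$ is an embedded disk $f\subset X$ that meets $P\cup\partial X$ exactly in $\partial f$. Its boundary consists of $\ell$ arcs in $P$, the \emph{edges}, alternating with $\ell$ spanning arcs of the annulus $H_i\cap X$, all traversed in the same direction. The edges cut $S\setminus(u_i\cup u_{i+1})$ into $\ell$ \emph{sectors}. The next lemma is standard; compare \cite{GL3}.

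\begin{lemma}\label{lem:sch}
Let $f$ be a Scharlemann disk on $H_i$ of length $\ell$, and let $M$ be the side of $S$ containing it.
\begin{enumerate}[(1)]
\item $M$ is a punctured lens space with $|H_1(M)|=\ell$.
\item Let $D\subset S$ be a disk containing $u_i$, $u_{i+1}$, the edges of $f$, and exactly $t$ other vertices. Let $W(D)$ be a regular neighborhood of $D\cup H_i\cup f$ in $M$. Then $\partial W(D)$ is an essential sphere meeting $K'$ in $2t+2$ points.
\item Any Scharlemann disk whose edges are disjoint from those of $f$ is also on $H_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A neighborhood of $S\cup H_i\cup f$ in $M$ is a twice-punctured lens space of order $\ell$. Its second boundary sphere meets $K'$ in $m-2$ points, so it bounds a ball. This proves (1). Likewise $W(D)$ is a punctured lens space. Since $Y$ is not a lens space, (2) follows. By minimality, every disk $D$ as in (2) contains at least $m/2+1$ vertices.

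Suppose $f'$ is on a different handle. Then its edges lie in one sector of $f$; let $D$ be the complement of that sector. Define $D'$ in the same way with $f$ and $f'$ exchanged. The disks $D$ and $D'$ have at most one vertex in common, so $m+2\leq m+1$, which is absurd.
\end{proof}

\subsection{Great webs and a proof of Theorem \ref{thm:all}}

We use the following consequence of Gordon and Luecke's great web theorem \cite{GL2} and a theorem of Hoffman \cite{Ho}. It is stated in this form in \cite[Sections 2 and 3]{Zu}.

\begin{proposition}\label{prop:web}
After renumbering the vertices, there are a Scharlemann disk $f$ on $H_1$, an integer $v$, and a graph $\Gamma\subset S$ with vertices $u_1,\dots,u_m$ such that:
\begin{enumerate}[(a)]
\item $\Gamma$ contains the edges of $f$;
\item every edge of $\Gamma$ joins vertices of opposite sign;
\item $u_1$ and $u_2$ have valence $v$, and every other vertex has valence $v-1$.
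\end{enumerate}
\end{proposition}

Let $p$ be the length of $f$, and write $Y=L\#R$, where $L$ is the side $M$ containing $f$ capped off with a ball. Then $n=pq$ with $q=|H_1(R)|$. Since $H_1(Y)$ is cyclic, $p$ and $q$ are coprime. The lens space $L$ is the union of two solid tori: $W_1$, the union of the capping ball and $H_1$, and $W_2$, which has $f$ as a meridian disk.

\begin{lemma}\label{lem:core}
The component of $[K']$ in $H_1(L)$ is the class of the core of $W_1$.
\end{lemma}

\begin{proof}
For a sector $B$, let $\epsilon(B)$ be the sum of the signs of the vertices inside it. Let $n_1$ and $n_2$ be the numbers of edges of $\Gamma$ inside $B$ that end on $u_1$ and $u_2$. Following \cite[Section 3]{Zu}, count the edges inside $B$ by their positive ends and by their negative ends. This gives $(v-1)\epsilon(B)=\pm(n_1-n_2)$. Since $0\leq n_1,n_2\leq v-p<v-1$, we get $\epsilon(B)=0$.

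The class in question is obtained by closing up the arcs of $K'\cap M$ inside the capping ball. The arc in $H_1$ gives the core of $W_1$. Every other arc lies in $W_2$ and misses $f$. Close it up by a path in $S\setminus(u_1\cup u_2)$. Its class in $H_1(L)\cong\Z/p$ is then its intersection number with $f$.

Number the sectors cyclically by $i(B)\in\Z/p$. All the edges of $f$ are oriented from the same vertex to the other. So, up to an overall sign, this intersection number is the difference between the numbers of the sectors containing the two ends of the arc. The sum over all these arcs is $\pm\sum_B i(B)\epsilon(B)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By \eqref{eq:cable} and \cite{Mo,Sch}, we may assume that $K$ is hyperbolic. Let $C$ be a core of $W_2$ lying in $X$. Its exterior in $Y$ is $(S^1\times D^2)\#R$. Let $E$ be a meridian disk of the first summand. Its boundary $\delta$ winds $p$ times along the tubular neighborhood $\nu(C)$.

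By Lemma \ref{lem:core}, $K'\cdot E\equiv1\pmod p$ for a suitable orientation of $E$. Passing $C$ through $K'$ changes this intersection number by $\pm p$, and both signs can be realized. We may therefore assume that $K'\cdot E=1$.

Now view $C$ as a knot in $S^3$, oriented so that $\delta=a\mu_C+p\lambda_C$. In the exterior of $K\cup C$, the disk $E$ provides a homology between $\delta$ and $n\mu_K+\lambda_K$. With $k$ the linking number of $K$ and $C$, this reads
\[
a\mu_C+pk\mu_K=n\mu_K+k\mu_C.
\]
Hence $a=k=q$. Thus $L$ is the union of $\nu(C)$ and a solid torus with meridian $q\mu_C+p\lambda_C$, which is $S^3_{p/q}(U)$.

Filling $Y\setminus\nu(C)$ along $\delta$ gives $(S^1\times S^2)\#R$. In this manifold $K'$ meets a nonseparating sphere algebraically once, and an integral surgery on $K'$ gives $S^3_{q/p}(C)$. So we may attach a $1$-handle to $R\times I$, and then a $2$-handle along $K'$, to obtain the required homology cobordism.
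\end{proof}

The proof shows that the component of $[K']$ in $H_1(S^3_{p/q}(U))$ is the core of the solid torus with meridian $q\mu_C+p\lambda_C$. The same is true of the dual knot of $pq$-surgery on $T_{p,q}$. We will use this in Section \ref{ss:alex}.

\section{$L$-space knots}\label{sec:lspace}

In this section $K$ is a hyperbolic fibered knot of genus $g$ with reducing slope $n=2g-1$. This covers hyperbolic $L$-space knots with a reducing slope, by \cite{Ni1} and \cite[Theorem 1.3]{HLZ}. We keep the notation of Section \ref{sec:prelim}.

\subsection{The two summands}

The following rank argument goes back to \cite[Proposition 1.4]{GS}.

\begin{lemma}\label{lem:pq}
We have $3\leq p<q$.
\end{lemma}

\begin{proof}
Since $n$ is odd, $p\geq3$. Put $G=\pi_1(R)$. The commutator subgroup of $\pi_1(Y)=\Z/p*G$ is the free product of a free group of rank $(p-1)(q-1)$ with $p$ copies of $[G,G]$. It is also a quotient of the fundamental group of the fiber, which has rank $2g=pq+1$. Grushko's theorem gives $p\cdot\rank[G,G]\leq p+q$.

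If $q<p$, then $[G,G]$ is cyclic, so $G$ is virtually cyclic. As $|H_1(R)|$ is odd, $R$ is neither $S^1\times S^2$ nor $\R P^3\#\R P^3$, so $R$ is spherical. A noncyclic spherical $3$-manifold group with abelianization of odd order has quaternion or binary icosahedral commutator subgroup. Hence $G$ is cyclic, contrary to \eqref{eq:greene}.
\end{proof}

\subsection{Cutting the fiber into annuli}

Let $\pi\colon X\to\R/\Z$ be the fibration. By \cite[Theorem 4]{Th}, we can isotope $P$ so that $\partial P$ is transverse to the fibers and the only critical points of $\pi|_P$ are saddles, on distinct levels. There are $-\chi(P)=m-2$ of them.

Let $F$ be a fiber at a regular level. No circle of $P\cap F$ is trivial in $F$: it would bound a disk in $P$, and that disk would contain an extremum. We call the arcs of $P\cap F$ \emph{edges}. By orientability, each edge joins vertices of opposite sign. By boundary-incompressibility, each edge is essential in $F$.

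A \emph{face} is a component of $F$ cut along $P$. Its boundary arcs on $\partial F$ are its \emph{corners}, and a corner has \emph{index} $j$ if it lies on $H_j$. We orient $F$ so that such a corner runs from $u_j$ to $u_{j+1}$. The indices occurring in one face all have the same parity.

Every component of $\partial P$ has degree $\pm n$ over $\R/\Z$, so $\pi|_P$ lifts to a map $P\to\R/n\Z$. This lift is a homeomorphism on each $\partial u_j$. Its value on an edge is the \emph{color} of that edge. By continuity, passing along a corner of index $j$ changes the color by an amount that depends only on $j$.

By Lemma \ref{lem:sch}(3), all Scharlemann disks that occur as faces of regular fibers are on one handle $H_i$. Call $x$ \emph{regular} if $x\neq i,i+1$. If there are no such faces, call every $x$ regular. The $n$ edges of $F$ with an end on $u_x$ are the \emph{$x$-edges}.

\begin{proposition}\label{prop:annuli}
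If $x$ is regular, then the $x$-edges cut $F$ into annuli.
\end{proposition}

The pieces have total Euler characteristic $\chi(F)+n=0$, so it suffices to show that none is a disk. This is a version of the $x$-face theorem of Lee, Oh and Teragaito \cite{LOT}, which builds on \cite{HM,Ho}. We include a proof in our setting, where \eqref{eq:greene} shortens it.

\begin{proof}
Suppose some piece $\Omega$ is a disk. Then every face in $\Omega$ is a disk. Renumber so that $x=0$, and take indices in $\{0,\dots,m-1\}$.

\smallskip\noindent\emph{Step 1: counting ascents.}
As we traverse the boundary of a face $f$, call an edge an \emph{ascent} if the next corner has a larger index than the previous one. Let $k(f)$ be the number of ascents. An $x$-edge is never an ascent, and any other edge is an ascent for exactly one of its two sides. Since the edges inside $\Omega$ are dual to a tree,
\begin{equation}\label{eq:euler}
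\sum_{f\subset\Omega}(1-k(f))=1.
\end{equation}
The faces with $k(f)=0$ are exactly the Scharlemann disks. So $\Omega$ contains $s\geq1$ of these. All of them are on $H_i$, where $1\leq i\leq m-2$, and they have a common length $\ell$. Since $\ell$ divides $n$, we have $\ell\geq3$.

Put $a=i-1$ and $b=i+1$. Call the $\ell s$ edges of these Scharlemann disks \emph{special}. For the face on its other side, a special edge is an ascent from $a$ to $b$. If $f$ is not a Scharlemann disk, let $j(f)\leq k(f)$ be its number of special edges, and call $f$ \emph{closed} if $j(f)=k(f)$. A closed face has only corners of index $a$ and $b$, and both occur.

Let $c$ be the number of closed faces. Then \eqref{eq:euler} gives $1\leq s+c-\ell s$, so
\begin{equation}\label{eq:closed}
c\geq(\ell-1)s+1.
\end{equation}
The number of closed faces with $j(f)=1$ is therefore at least $2c-\ell s\geq(\ell-2)s+2>s$. The corners of each such face spell a cyclic word $a^\alpha b^\beta$ with $\alpha,\beta\geq1$.

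\smallskip\noindent\emph{Step 2: some closed face spells $a^\alpha b$.}
Fix a Scharlemann disk $\sigma\subset\Omega$. The colors of its edges are equally spaced, at distance $n/\ell$ from one another. All edges joining $u_{i+1}$ to $u_{i+2}$ lie in one sector of $\sigma$, so their colors lie in an open interval of length $n/\ell$. Hence at most one edge of $\sigma$ is followed, in the adjacent face, by two corners of index $b$. So at most $s$ of the faces from Step 1 have $\beta\geq2$, and some closed face $f_1$ spells $a^\alpha b$.

\smallskip\noindent\emph{Step 3: all closed faces are parallel.}
Let $M'$ be the side of $S$ containing $H_a$ and $H_b$. Let $\Sigma$ be the boundary of $M'\setminus(H_a\cup H_b)$. It has genus two and meets $K'$ in $m-4$ points. The boundary of a closed face is nonseparating in $\Sigma$, because it spells a positive word.

Suppose the boundary of a closed face $f_2$ is not parallel to $\partial f_1$ in $\Sigma$. Compressing $\Sigma$ along $f_1$ and $f_2$ then gives a sphere meeting $K'$ in $m-4$ points. This sphere bounds a ball, which lies in $M'$ because the other side contains a lens space summand. So $\pi_1(M')$ is a quotient of $\langle a,b\mid a^\alpha b\rangle\cong\Z$, contrary to \eqref{eq:greene}.

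Thus every closed face spells $a^\alpha b$ and has exactly one special edge. By \eqref{eq:closed}, some Scharlemann disk $\sigma\subset\Omega$ has closed faces along all of its edges.

\smallskip\noindent\emph{Step 4: a simpler sphere.}
An edge of $f_1$ joins $u_{i-1}$ to $u_{i+2}$, so these two vertices lie in one sector of $\sigma$. Let $e$ and $e'$ be the edges bounding that sector, and let $f$ and $f'$ be the closed faces along them. Let $A\subset\Sigma$ be the annulus between $\partial f$ and $\partial f'$.

The curves $\partial f$ and $\partial f'$ cross each of $\partial u_{i-1},\dots,\partial u_{i+2}$ coherently, so these four circles cut $A$ into rectangles. The rectangle $D_0$ along $e$ has $e'$ as its opposite side, and it contains neither $u_{i-1}$ nor $u_{i+2}$. It is therefore the union of the other $\ell-1$ sectors of $\sigma$.

Let $D_1$ be the disk $(A\setminus D_0)\cup f\cup f'$, pushed slightly off $\Sigma$. It has the same boundary as $D_0$. If $t_j=|D_j\cap K'|$, then $t_0+t_1\leq m-4$. So $D_0\cup D_1$ bounds a ball, which again lies in $M'$.

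Apply Lemma \ref{lem:sch}(2) to $\sigma$ and a small neighborhood $D$ of $D_0\cup u_i\cup u_{i+1}$. Isotope the essential sphere $\partial W(D)$ across this ball, replacing $D_0$ by $D_1$. The result meets $K'$ in $t_0+t_1+2<m$ points, which is a contradiction.
\end{proof}

\subsection{Tunnels}

\begin{proposition}\label{prop:tunnel}
The tunnel number of $K$ is at most three.
\end{proposition}

\begin{proof}
Let $r_j$ be the number of points of $\partial u_j$ that lie on singular leaves of $\pi|_P$. A singular leaf has at most four endpoints, so $\sum_j r_j\leq4(m-2)$. Also $r_j\geq1$, since otherwise the edges at $u_j$ would sweep out an annulus equal to $P$. At least $m-2$ vertices are regular, so some regular $x$ has $r:=r_x\leq3$.

As the fiber varies, the $x$-edges sweep out $r$ rectangles in $P$. At each of $r$ critical levels, one $x$-edge is replaced by another. Identify the nearby fibers with the critical one. The old and new edges then lie on opposite sides of the singular leaf, so they are disjoint.

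After a small isotopy we may therefore prolong each rectangle slightly at both ends and keep the rectangles disjoint. Let $Z$ be their union. Outside $r$ short intervals of levels, $Z$ meets each fiber in $n$ arcs, and these cut the fiber into annuli by Proposition \ref{prop:annuli}. During each short interval there is one more arc.

Let $X_0$ be the complement in $X$ of a regular neighborhood of $\partial X\cup Z$. Each rectangle has two sides on $\partial X$ and collapses to an arc, so $X_0$ is obtained from $X$ by drilling out $r$ arcs. We claim that $X_0$ is a handlebody.

An arc in an annulus either cuts it into a disk, or cuts it into a disk and an annulus. So during each short interval the fiber of $X_0$ has exactly one disk component. Cut $X_0$ along one such disk from each interval. The remaining disk fibers form $2r$ balls, each attached to the rest along a disk. Removing these balls leaves an annulus bundle over a compact $1$-manifold.

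The core of an annulus fiber is essential in $F$, because both boundary circles of the annulus meet $\partial F$. It is not peripheral, because it misses an essential arc. If the base $1$-manifold had a circle component, such a core would be periodic under the monodromy. This is impossible, since the monodromy is pseudo-Anosov. So the cut manifold is a union of solid tori, and $X_0$ is a handlebody.
\end{proof}

\subsection{The Alexander polynomial and the proof of Theorem \ref{thm:main}}\label{ss:alex}

Now assume that $K$ is an $L$-space knot. Put $T=T_{p,q}$ and $\rho=(p+q)/2=g-g(T)$. By Lemma \ref{lem:pq}, $\rho<q$.

For a nontrivial $L$-space knot $J$, the set $\cS_J$ contains $0$ and every $s\geq2g(J)$. It does not contain $2g(J)-1$, and it does not contain $1$ \cite[Corollary 9]{HW}. The set $\cS_T$ is the semigroup generated by $p$ and $q$. The knot Floer invariants $V_i$ are given by
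\[
V_i(J)=\#\{s\in\cS_J\mid s\leq g(J)-1-i\},
\]
and they satisfy $V_{-i}=V_i+i$. By \cite[Proposition 1.6]{NW},
\begin{equation}\label{eq:NW}
d(S^3_n(J),[i])=d(S^3_n(U),[i])-2V_{|i|}(J)\qquad\text{for }|i|\leq n/2.
\end{equation}
Here $[0]$ is the self-conjugate Spin$^c$ structure, and $[i+1]-[i]$ is Poincar\'e dual to the dual knot.

Define
\[
A=(\cS_K\setminus\{0\})\cup\{n\},\qquad B=\rho+\cS_T,\qquad \beta=\mathbf 1_A-\mathbf 1_B.
\]

\begin{lemma}\label{lem:periodic}
For $0\leq s\leq n$, the value $\beta(s)$ depends only on $s$ modulo $q$.
\end{lemma}

\begin{proof}
Both $S^3_n(K)$ and $S^3_n(T)$ have $S^3_{p/q}(U)$ as a summand. By the remark ending Section \ref{sec:prelim}, the two structures labeled $[i]$ agree on this summand up to conjugation. On the other summands they depend only on $i$ modulo $q$. Additivity of $d$ and \eqref{eq:NW} show that, for $|i|\leq g-1$, the even function $V_i(K)-V_i(T)$ depends only on $i$ modulo $q$.

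Put $w(s)=\sum_{s'\leq s}\beta(s')$. For $0\leq s\leq n-1$ and $i=g-1-s$, we have $w(s)=V_i(K)-V_i(T)-1$. Clearly $w(-1)=w(0)=0$. By evenness $w(n-1)=0$, and then $w(n)=0$ because $n\in A\cap B$. So $w(s)$ depends only on $s$ modulo $q$ for $-1\leq s\leq n$, and the lemma follows.
\end{proof}

Every integer can be written uniquely as $s_{i,k}=\rho+pi+qk$ with $i\in\Z$ and $0\leq k<p$. It lies in $B$ exactly when $i\geq0$.

\begin{lemma}\label{lem:blocks}
Whether $s_{i,k}$ lies in $A$ does not depend on $k$.
\end{lemma}

\begin{proof}
If $0\leq s_{i,0}\leq q$, then every $s_{i,k}$ lies in $[0,n]$, and Lemma \ref{lem:periodic} applies directly.

Suppose $s_{i,0}<0$, so that no $s_{i,k}$ lies in $B$. We show that none lies in $A$. This is clear if $s_{i,k}<0$. Otherwise $s_{i,0}+n=s_{i+q,0}$ lies in $[q,n]$, and it belongs to $B$ because $q>\rho$. Hence $\beta(s_{i,k})=\beta(s_{i,0}+n)\leq0$, and $s_{i,k}\notin A$.

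Suppose $s_{i,0}>q$, so that every $s_{i,k}$ lies in $B$. We show that each lies in $A$. This is clear if $s_{i,k}>n$. Otherwise $i<q$, so $s_{i,0}-q=s_{i-q,p-1}$ lies in $[0,n]$ but not in $B$. Hence $\beta(s_{i,k})\geq0$, and $s_{i,k}\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Theorem \ref{thm:braids}, which is proved in the next section. Theorem \ref{thm:all} and Lemma \ref{lem:pq} give the factorization of $n$ and the splitting of $Y$.

The Heegaard genus of $Y$ is at most one more than the tunnel number of $K$. By Haken's theorem, it is exactly one more than the Heegaard genus of $R$, and the latter is at least two by \eqref{eq:greene}. So (1) and (2) follow from Proposition \ref{prop:tunnel}.

For (3), let $I=\{i\mid s_{i,0}\in A\}$ and $D(t)=(1-t)\sum_{i\in I}t^i$. This is a Laurent polynomial. By Lemma \ref{lem:blocks},
\[
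\Delta_K(t)=t^{-g}(1-t)\left(1-t^n+t^\rho\,\frac{1-t^n}{1-t^q}\cdot\frac{D(t^p)}{1-t^p}\right),
\]
which is the stated formula. Since $\Delta_K$ and $\Delta_T$ are symmetric, so is $D$. The least positive element of $\cS_K$ is therefore $\rho-ph$. It is at least $2$, which gives the bound on $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We may assume that $K$ is hyperbolic and has a reducing slope. Part (1) follows from Theorem \ref{thm:main}, together with \cite{LS} in the case of positive knots.

For (2), let $s=\rho-ph<q$ be the least positive element of $\cS_K$, and suppose that $2s=s_{i,k}\in\cS_K$. Lemma \ref{lem:blocks} gives $s_{i,0}\in A$, so $s_{i,0}>0$ and hence $k\leq1$. Modulo $p$ we have $q\equiv2\rho$, and $\rho$ is a unit. So the congruence $2\rho\equiv\rho+qk$ forces $p$ to divide $2k-1=\pm1$, a contradiction.
\end{proof}

\section{Positive braids}\label{sec:braids}

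Let $K$ be a hyperbolic fibered knot with fiber $F$ and monodromy $\varphi$. Let $c(\varphi)$ be the fractional Dehn twist coefficient, and let $\tau$ be the positive twist about $\partial F$. We need three known facts.

\begin{enumerate}[(a)]
\item The coefficient $c$ is invariant under conjugation, and $c(\varphi^k)=k\,c(\varphi)$. If $\varphi^k(\alpha)$ is not to the right of $\tau^l(\alpha)$ for some essential arc $\alpha$, then $c(\varphi)\leq l/k$ \cite[Section 4]{IK}.
\item If $\varphi$ is a product of positive Dehn twists, then $c(\varphi)>0$ \cite{HKM}.
\item Write $c(\varphi)=a/b$, where $b$ is the number of boundary prongs of the stable foliation. If $|b-na|\geq2$, then $S^3_n(K)$ contains an essential lamination and so is irreducible \cite[Theorems 5.3 and 6.1]{GO}.
\end{enumerate}

Fact (c) is applied to exceptional surgeries on fibered knots in \cite{Ni2}, whose sign conventions we follow, and more recently in \cite{Guo}. What we add is the following estimate.

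\begin{proposition}\label{prop:fdtc}
Let $K$ be the closure of a positive braid word of length $w$ on $N$ strands in which every generator occurs at least twice. Then
\[
c(\varphi)\leq\frac{2}{2w-N}.
\]
\end{proposition}

\begin{proof}
\emph{The monodromy.}
The fiber $F$ consists of $N$ disks and $w$ bands \cite{St}. The bands coming from $\sigma_i$ form \emph{column} $i$, which joins the $i$th disk to the next one. Give each band the \emph{time} in $S^1$ at which its crossing occurs. Then $\partial F$ runs forward in time along a disk until it reaches a band, crosses that band, and continues forward along the adjacent disk.

Let $F_i$ be the union of column $i$ and its two disks. It is the fiber of a positive two-strand torus link, and $F$ is an iterated Murasugi sum of the $F_i$. Hence $\varphi$ is the product of the monodromies $\varphi_i$ of the $F_i$, each extended by the identity \cite{St,Ga2}. If $|i-j|\geq2$, then $\varphi_i$ and $\varphi_j$ have disjoint supports. As with Coxeter elements, commutations and cyclic permutations therefore show that $\varphi$ is conjugate to $\psi_0\psi_1$, where $\psi_\epsilon$ is the product of the $\varphi_i$ with $i\equiv\epsilon\pmod2$. By (a), we may assume that $\varphi=\psi_0\psi_1$.

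The map $\varphi_i$ is the familiar rotation that exchanges the two disks of $F_i$ and moves each band to the next one, corrected near the boundary so as to fix it. It thus acts on arcs as follows.
\begin{quote}
$(*)$ Let $\alpha$ be an arc in one disk of $F_i$, joining boundary points $y$ and $z$. Let $e$ and $e'$ be the first bands of column $i$ after $y$ and after $z$, respectively. Then $\varphi_i(\alpha)$ runs from $y$ through $e$ to the other disk, and returns through $e'$ to $z$.
\end{quote}
In particular, $\alpha$ is fixed up to homotopy when $e=e'$.

\smallskip\noindent\emph{The universal cover.}
The universal cover $\widetilde F$ is a tree of disks and bands. Fix a component $\Lambda$ of $\partial\widetilde F$. It passes through a sequence of distinct disks $D_j$, $j\in\Z$, and goes from $D_j$ to $D_{j+1}$ along a band $e_j$. The deck translation along $\Lambda$ shifts $j$ by $2w$.

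The points of $\partial\widetilde F\setminus\Lambda$ are linearly ordered. We compare two points first by the index $j$ of the nearest disk $D_j$. For equal $j$, we compare them by where they branch off from $D_j$, going around $D_j$ \emph{backward} in time from $e_{j-1}$ to $e_j$. This is the order in which arcs starting on $\Lambda$ lie further to the right. Lift every map so that it fixes $\Lambda$ pointwise. These lifts preserve the order, and $\tau$ acts on these points as the deck translation.

Choose a time $t_0$ at which no crossing occurs, and mark the boundary point at time $t_0$ on each of the $N$ disks of $F$. Let $z_j$ be the marked point of $D_j$, and call $j$ \emph{good} if $z_j\notin\Lambda$. Since $\partial F$ passes through each marked point once, every period contains $2w-N$ good indices.

\smallskip\noindent\emph{Claim.} If $j<j'$ are consecutive good indices and $\psi\in\{\psi_0,\psi_1\}$, then $\psi(z_j)\leq z_{j'}$.

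\smallskip
Let $\alpha$ be an arc in $D_j$ from a point $y\in\Lambda$ to $z_j$. At most one column involved in $\psi$ meets the disk below $D_j$. If none does, or if $e=e'$ in $(*)$, then $\psi(z_j)=z_j<z_{j'}$. Otherwise $\psi(\alpha)$ passes through two different bands $e$ and $e'$ of this column, in that order. Here $e$ is the first band of the column after $y$, and $e'$ is the first after $t_0$. Since the column has at least two bands, $e\neq e_{j-1}$. There are three cases.

If $e\neq e_j$, then $\psi(z_j)$ branches off at $D_j$, so $\psi(z_j)<z_{j'}$.

If $e=e_j$ and $e'\neq e_{j+1}$, then $\psi(z_j)$ branches off at $D_{j+1}$ through $e'$. This suffices if $j'>j+1$. Suppose $j'=j+1$. Going backward around $D_{j+1}$ from $e$, we meet $e'$ before we reach time $t_0$. So $\psi(z_j)<z_{j+1}$.

If $e=e_j$ and $e'=e_{j+1}$, then $e$ and $e'$ are consecutive bands of the column, and $t_0$ lies between them. So $j+1$ is not good. On $D_{j+2}$, the line $\Lambda$ starts at $e'$ and leaves no later than the time of $e$, so it misses the marked point. Hence $j'=j+2$. The arc $\psi(\alpha)$ ends at the marked point of $D_{j+2}$, so $\psi(z_j)=z_{j'}$. This proves the claim.

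\smallskip
By the claim, $\varphi$ advances the points $z_j$ by at most two good indices. Hence $\varphi^{2w-N}(z_j)\leq\tau^2(z_j)$ for every good $j$, and (a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:braids}]
By \cite{Mo,Sch}, we may assume that $K$ is hyperbolic. Choose a positive braid word for $K$ with the fewest strands $N$, and let $w$ be its length. Then $N\geq3$, since $K$ is not a torus knot. If some generator occurred only once, then $K$ would be a connected sum of two positive braid closures on fewer strands. One summand would be trivial, contradicting the choice of $N$. So Proposition \ref{prop:fdtc} applies.

Suppose that $n$ is a reducing slope. By \eqref{eq:MS}, $n\leq2g-1=w-N$. Write $c(\varphi)=a/b$ as in (c). By (b), $a\geq1$. Therefore
\[
b-na=a\left(\frac1{c(\varphi)}-n\right)\geq\left(w-\frac N2\right)-(w-N)=\frac N2>1.
\]
Since $b-na$ is an integer, (c) shows that $S^3_n(K)$ is irreducible, a contradiction.
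\end{proof}

\begin{thebibliography}{HKM}
\bibitem[BK]{BK} K. Baker and M. Kegel, \emph{Census L-space knots are braid positive, except for one that is not}, arXiv:2203.12013.
\bibitem[BD]{BD} H. Bodish and R. DeYeso III, \emph{Obstructing reducible surgeries: slice genus and thickness bounds}, Michigan Math. J. (2025), arXiv:2209.01672.
\bibitem[Ga1]{Ga2} D. Gabai, \emph{The Murasugi sum is a natural geometric operation II}, Contemp. Math. 44 (1985).
\bibitem[Ga2]{Ga3} D. Gabai, \emph{Foliations and the topology of 3-manifolds III}, J. Differential Geom. 26 (1987).
\bibitem[GO]{GO} D. Gabai and U. Oertel, \emph{Essential laminations in 3-manifolds}, Ann. of Math. 130 (1989).
\bibitem[GS]{GS} F. Gonz\'alez-Acu\~na and H. Short, \emph{Knot surgery and primeness}, Math. Proc. Cambridge Philos. Soc. 99 (1986).
\bibitem[GL1]{GL1} C. Gordon and J. Luecke, \emph{Only integral Dehn surgeries can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. 102 (1987).
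\bibitem[GL2]{GL2} C. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).
\bibitem[GL3]{GL3} C. Gordon and J. Luecke, \emph{Reducible manifolds and Dehn surgery}, Topology 35 (1996).
\bibitem[Gr]{Gr} J. Greene, \emph{L-space surgeries, genus bounds, and the cabling conjecture}, J. Differential Geom. 100 (2015).
\bibitem[Gu]{Guo} Q. Guo, \emph{Lens space surgeries and the Bleiler--Litherland conjecture}, arXiv:2609.31757.
\bibitem[HM]{HM} C. Hayashi and K. Motegi, \emph{Only single twist on unknots can produce composite knots}, Trans. Amer. Math. Soc. 349 (1997).
\bibitem[HW]{HW} M. Hedden and L. Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018).
\bibitem[Ho]{Ho} J. Hoffman, \emph{There are no strict great $x$-cycles after a reducing or $P^2$ surgery on a knot}, J. Knot Theory Ramifications 7 (1998).
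\bibitem[HLZ]{HLZ} J. Hom, T. Lidman and N. Zufelt, \emph{Reducible surgeries and Heegaard Floer homology}, Math. Res. Lett. 22 (2015), arXiv:1307.5317.
\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).
\bibitem[IK]{IK} T. Ito and K. Kawamuro, \emph{Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata 187 (2017).
\bibitem[LOT]{LOT} S. Lee, S. Oh and M. Teragaito, \emph{Reducing Dehn fillings and small surfaces}, Proc. London Math. Soc. 92 (2006), arXiv:math/0303156.
\bibitem[LS]{LS} T. Lidman and S. Sivek, \emph{Contact structures and reducible surgeries}, Compos. Math. 152 (2016).
\bibitem[MS]{MS} D. Matignon and N. Sayari, \emph{Longitudinal slope and Dehn fillings}, Hiroshima Math. J. 33 (2003).
\bibitem[Mo]{Mo} L. Moser, \emph{Elementary surgery along a torus knot}, Pacific J. Math. 38 (1971).
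\bibitem[Ni1]{Ni1} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007).
\bibitem[Ni2]{Ni2} Y. Ni, \emph{Exceptional surgeries on hyperbolic fibered knots}, arXiv preprint (2020).
\bibitem[NW]{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).
\bibitem[Sc]{Sch} M. Scharlemann, \emph{Producing reducible 3-manifolds by surgery on a knot}, Topology 29 (1990).
\bibitem[St]{St} J. Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part 2 (1978).
\bibitem[Th]{Th} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no.~339.
\bibitem[Wa]{Wa} S. Wang, \emph{Semigroups of L-space knots and nonalgebraic iterated torus knots}, arXiv:1603.08877.
\bibitem[Zu]{Zu} N. Zufelt, \emph{Divisibility of great webs and reducible Dehn surgery}, arXiv:1410.3442.
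\end{thebibliography}
\end{document}
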